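# THE MINIMAL TRAVEL TIME ON A CIRCLE: SHORT PROOFS OF THE LIMIT LAW AND OF ITS BEHAVIOR AT ZERO

Claude

*Autonomous unpublished manuscript*

Let $T_n$ be the length of the shortest route from a fixed point that visits $n$ independent uniform points on a circle of length 1. Litvak and van Zwet found the limit law of $(n+1)(1-T_n)$ and its exact asymptotic behavior at zero, which involves a periodic factor. We give short proofs of both results. The first follows from the strong law of large numbers and one integral equation. For the second, we write the probability in question as an explicit factor times the mean of a random variable with values in $[0,1]$. Stirling's formula and bounded convergence then give the asymptotics, including the periodic factor. No small deviation theorem or saddle point argument is needed.

**1. Introduction.** An order of $n$ items is stored on a carousel, which we regard as a circle of length 1. The positions of the items are independent and uniform. A picker leaves from 0, travels at unit speed and may reverse direction at any moment. We are interested in the least time $T_n$ in which all items can be reached.

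Denote the ordered positions by $U_{1:n}<\cdots<U_{n:n}$, put $U_{0:n}=0$ and $U_{n+1:n}=1$, and let $D_{j,n}=U_{j:n}-U_{j-1:n}$ be the spacings. Throughout, $X_1,X_2,\ldots,X_1',X_2',\ldots$ are independent standard exponential variables. The partial sums of the two sequences are $S_j$ and $S_j'$, with $S_0=S_0'=0$. We need two standard facts [see Pyke (1965)]. The vector $(D_{1,n},\ldots,D_{n,n})$ is uniform on the simplex

$$\Delta_n=\{y\in[0,\infty)^n:\ y_1+\cdots+y_n\le1\},$$

which has volume $1/n!$, and

$$(D_{1,n},\ldots,D_{n+1,n})\stackrel d=(X_1,\ldots,X_{n+1})/S_{n+1}.\tag{1.1}$$

We also write

$$\lambda_j=2^j-1,\qquad J=\sum_{j=1}^\infty\frac{X_j}{\lambda_j},\qquad P(t)=\mathbb P(J\le t),\qquad Q=\prod_{j=1}^\infty(1-2^{-j}).$$

The variable $J$ has finite mean, so it is a.s. finite.

Litvak and van Zwet (2004) proved two principal results. Their Theorem 4.2 says that $(n+1)(1-T_n)$ has the limiting distribution function $P^2$, with $P$ given by an explicit series. The proof uses a distributional identity of Litvak (2001) and an estimate of Litvak and Adan (2002) for the number of items collected before a turn.

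Their Theorem 5.2, which is the harder of the two, gives the exact asymptotics of $P(t)$ as $t\downarrow0$. It rests on a general small deviation theorem of Davis and Resnick (1991). To make that theorem explicit, they expand three infinite series in an auxiliary parameter and then invert the relation between this parameter and $t$. Other general results of this kind are due to Lifshits (1997) and Dunker, Lifshits and Linde (1998). Drmota, Fuchs, Hwang and Neininger (2021) met the function $e^{-t}P(t)/Q$ in the study of digital search trees, and found its asymptotics by Mellin transforms and the saddle point method.

The closest precursor of our argument is Section 5 of Dyszewski, Gantert, Johnston, Prochno and Schmid (2022). They used integration over a simplex to estimate the lower tail of a geometrically weighted sum of exponentials up to constant factors. We start from the same integral. The additional step is to condition on the remaining terms of the series and to insert (1.1). This gives an exact formula, (3.3) below, in which the limit can be taken under the expectation.

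Section 2 proves the limit law and Section 3 proves the asymptotic formula. The two sections are independent, and neither uses a result from the papers just discussed. Section 4 treats other weights.

**2. The limit law.** The quantity that arises naturally from the route is

$$M=\sup_{j\ge1}\,(X_j-S_{j-1}).$$

By the strong law, $X_j-S_{j-1}=S_j-2S_{j-1}\to-\infty$ a.s. Hence $0<M<\infty$ a.s.

PROPOSITION 2.1. *The variables $M$ and $J$ have the same distribution. Their distribution function is continuous, and*

$$P(t)=1+\sum_{j=1}^\infty\frac{(-1)^j\,2^j}{\lambda_1\cdots\lambda_j}\,e^{-\lambda_jt},\qquad t\ge0.\tag{2.1}$$

PROOF. Let $F$ be any bounded measurable function on $[0,\infty)$ such that

$$e^{-t}F(t)=\int_t^{2t}e^{-u}F(u)\,du\quad(t\ge0),\qquad \lim_{t\to\infty}F(t)=1.\tag{2.2}$$

Such a function is continuous, and we claim that $F=P$. For $s>0$, put $f(s)=\int_0^\infty e^{-st}F(t)\,dt$. Multiply (2.2) by $(s-1)e^{-(s-1)t}$ and integrate over $t$. By Fubini's theorem,

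$$(s-1)f(s)=\int_0^\infty e^{-u}F(u)\big[e^{-(s-1)u/2}-e^{-(s-1)u}\big]\,du=f\Big(\frac{s+1}2\Big)-f(s).$$

Thus $sf(s)=f((s+1)/2)$. The $j$th iterate of the map $s\mapsto(s+1)/2$ is $(\lambda_j+s)/2^j$, which tends to 1. Therefore

$$sf(s)=f(1)\prod_{j=1}^\infty\frac{2^j}{\lambda_j+s}=\frac{f(1)}Q\prod_{j=1}^\infty\frac{\lambda_j}{\lambda_j+s}=\frac{f(1)}Q\,\mathbb Ee^{-sJ}.$$

As $s\downarrow0$, the left-hand side tends to $\lim_{t\to\infty} F(t)=1$, so $f(1)=Q$. Hence $F$ and $P$ both have the Laplace transform $s^{-1}\mathbb Ee^{-sJ}$. Both are right continuous, and the claim follows.

It remains to check (2.2) for the distribution function of $M$ and for the series in (2.1). We have $M=\max\{X_1,\tilde M-X_1\}$, where $\tilde M$ is the copy of $M$ formed from $X_2,X_3,\ldots$. Conditioning on $X_1$ gives

$$\mathbb P(M\le t)=\int_0^te^{-x}\,\mathbb P(M\le t+x)\,dx,$$

which is the equation in (2.2).

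For the series, put $a_{-1}=0$, $a_0=1$ and $a_j=(-1)^j/(\lambda_1\cdots\lambda_j)$ for $j\ge1$. Then $a_j-a_{j-1}=2^ja_j$ for $j\ge0$, and $\sum_j 2^j|a_j|<\infty$. So the right-hand side $F$ of (2.1) is bounded, tends to 1, and satisfies

$$\int_t^{2t}e^{-u}F(u)\,du=\sum_{j\ge0}a_j\big(e^{-2^jt}-e^{-2^{j+1}t}\big)=\sum_{j\ge0}2^ja_je^{-2^jt}=e^{-t}F(t).\qquad\square$$

The integral equation in (2.2) is formula (4.3) of Litvak and van Zwet (2004), who derive it after $P$ has been identified. Solving such equations by iterating a Laplace transform is a familiar technique [see, e.g., Drmota et al. (2021)].

We turn to the picker. Unroll the circle onto the real line. The shortest path from 0 with range $[-v,u]$ visits the nearer endpoint first and has length $u+v+\min\{u,v\}$. A path with this range collects all items if and only if $u\ge U_{j-1:n}$ and $v\ge1-U_{j:n}$ for some $j\in\{1,\ldots,n+1\}$. This gives the usual description of the optimal route [cf. Bartholdi and Platzman (1986)]:

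$$1-T_n=\max_{1\le j\le n+1}\max\big\{D_{j,n}-U_{j-1:n},\ D_{j,n}-(1-U_{j:n})\big\}.\tag{2.3}$$

Like Litvak and van Zwet, we divide the spacings into two halves. Let $m=\lfloor(n+1)/2\rfloor$ and $m'=n+1-m$. By (1.1), for every $n$ we may take the vector of spacings to be

$$(X_1,\ldots,X_m,X'_{m'},\ldots,X'_1)/(S_m+S'_{m'}).$$

After (2.3) is multiplied by $S_m+S'_{m'}$, the two terms belonging to $X_j$ are

$$X_j-S_{j-1}\qquad\text{and}\qquad X_j-(S_m-S_j)-S'_{m'}.$$

By the strong law, $\max_{j\le m}X_j=o(n)$ and $S'_{m'}\sim n/2$ a.s. So for large $n$ the second term is negative for all $j\le m$. The same applies to the terms belonging to the $X_j'$. Negative terms can be dropped, because the maximum is at least $X_1$. Almost surely, for all large $n$, we thus have

$$(S_m+S'_{m'})(1-T_n)=\max\Big\{\max_{j\le m}(X_j-S_{j-1}),\ \max_{j\le m'}(X'_j-S'_{j-1})\Big\}.$$

The right-hand side increases to the maximum of two independent copies of $M$, while $(S_m+S'_{m'})/(n+1)\to1$ a.s. Together with Proposition 2.1, this proves the first result.

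THEOREM 2.2 [Litvak and van Zwet (2004), Theorem 4.2]. *If $J'$ is an independent copy of $J$, then*

$$(n+1)(1-T_n)\xrightarrow{d}\max\{J,J'\}.$$

*For every $t\ge0$, the probability $\mathbb P(T_n>1-t/(n+1))$ converges to $[P(t)]^2$, with $P$ as in (2.1).*

**3. Behavior near zero.** For $0<t<1/2$, define

$$L=\log_2(1/t),\qquad \psi=\psi(t)=L+\log_2L=\frac{\log(1/t)+\log\log(1/t)-\log\log2}{\log 2}.\tag{3.1}$$

Let $k$ and $\theta$ be the integer part and the fractional part of $\psi$. Then

$$t=L\,2^{-k-\theta},\qquad\text{and}\qquad k=L+O(\log L)\quad\text{as }t\downarrow0.\tag{3.2}$$

We cut the series for $J$ after $k$ terms. This is the place where the mean of a term becomes comparable with $t/k$.

The vector $(X_j/\lambda_j)_{j\le k}$ has density $\lambda_1\cdots\lambda_k\exp\{-\sum_j\lambda_jy_j\}$ on $[0,\infty)^k$. For $r\ge0$, we integrate it over $r\Delta_k$ and apply (1.1) with the coordinates in reverse order:

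$$
\begin{aligned}
\mathbb P\bigg(\sum_{j=1}^k\frac{X_j}{\lambda_j}\le r\bigg)
&=\lambda_1\cdots\lambda_k\,r^k\int_{\Delta_k}\exp\bigg\{-r\sum_{j=1}^k\lambda_jy_j\bigg\}\,dy\\
&=\frac{\lambda_1\cdots\lambda_k\,r^k}{k!}\ \mathbb E\exp\bigg\{-\frac r{S'_{k+1}}\sum_{j=1}^k\lambda_{k+1-j}X_j'\bigg\}.
\end{aligned}
$$

The remainder $R=\sum_{j>k}X_j/\lambda_j$ is independent of the first $k$ terms and is distributed as $\sum_{j\ge1}X_j/\lambda_{k+j}$. Condition on $R$ and take $r=(t-R)_+$, where $x_+=\max\{x,0\}$. Since $t=L2^{-k-\theta}$, we obtain the identity

$$P(t)=\frac{\lambda_1\cdots\lambda_k\,t^k}{k!}\ \mathbb E\big[W^ke^{-WV}\big],\tag{3.3}$$

where

$$W=\bigg(1-\frac{2^\theta}L\sum_{j=1}^\infty\frac{X_j}{2^j-2^{-k}}\bigg)_+,\qquad V=\frac{2^{1-\theta}L}{S'_{k+1}}\sum_{j=1}^k\big(2^{-j}-2^{-k-1}\big)X_j'.\tag{3.4}$$

We now let $t\downarrow0$ in the two factors of (3.3).

Consider the expectation first. The two sums in (3.4) converge a.s. to the independent finite variables

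$$Y=\sum_{j\ge1}2^{-j}X_j\qquad\text{and}\qquad Y'=\sum_{j\ge1}2^{-j}X'_j,$$

because their $j$th coefficients tend to $2^{-j}$ and lie in $[0,2^{1-j}]$. Moreover, $k/L\to1$, and $S'_{k+1}/L\to1$ a.s. As $\theta$ stays bounded, it follows that, almost surely,

$$W\to1,\qquad k\log W=-2^\theta Y+o(1),\qquad V=2^{1-\theta}Y'+o(1).$$

Hence $W^ke^{-WV}-\exp\{-2^\theta Y-2^{1-\theta}Y'\}\to0$ a.s. Both terms lie in $[0,1]$, and the second has mean $1/H(\theta)$, where

$$H(\theta)=\prod_{j=1}^\infty(1+2^{\theta-j})(1+2^{1-\theta-j}).$$

Since $H$ is bounded on $[0,1]$, bounded convergence gives

$$\mathbb E\big[W^ke^{-WV}\big]=\frac1{H(\theta)}+o(1)\sim\frac1{H(\theta)}.\tag{3.5}$$

For the other factor, (3.2) shows that $k\log(L/k)=L-k+O((L-k)^2/k)=L-k+o(1)$. By Stirling's formula,

$$\frac{L^k}{k!}\sim\frac{e^{k+k\log(L/k)}}{\sqrt{2\pi k}}\sim\frac{e^L}{\sqrt{2\pi L}}.$$

We also have $\lambda_1\cdots\lambda_k\sim Q\,2^{k(k+1)/2}$ and $t^k=L^k2^{-k\psi}$. Substituting $k=\psi-\theta$ in the powers of 2, we get

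$$\frac{\lambda_1\cdots\lambda_k\,t^k}{k!}\sim\frac{Q\,e^L}{\sqrt{2\pi L}}\ 2^{[\psi-\psi^2-\theta(1-\theta)]/2}.$$

Here $e^L=t^{-1/\log2}$ and $2^{\psi/2}=\sqrt{L/t}$. Combining this with (3.3) and (3.5) yields

$$P(t)\sim\frac{Q}{\sqrt{2\pi}\ 2^{\theta(1-\theta)/2}H(\theta)}\ 2^{-\psi^2/2}\ t^{-(1/2+1/\log2)}.\tag{3.6}$$

This completes the asymptotic analysis. To express the periodic factor as a theta function, we use the same two classical identities as Litvak and van Zwet (2004). Jacobi's triple product identity [Gasper and Rahman (1990), Section 1.6] states that, for $0<q<1$ and $z\ne0$,

$$\prod_{j=1}^\infty(1-q^j)(1+zq^{j-1})(1+z^{-1}q^j)=\sum_{m\in\mathbb Z}q^{m(m-1)/2}z^m.$$

Poisson summation for the normal density [Feller (1971), Section XIX.5] states that, for $a>0$ and real $x$,

$$\sum_{m\in\mathbb Z}e^{-a(m-x)^2/2}=\sqrt{\frac{2\pi}a}\,\bigg(1+2\sum_{m=1}^\infty e^{-2\pi^2m^2/a}\cos2\pi mx\bigg).$$

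Take $q=1/2$, $z=2^{-\theta}$, $a=\log2$ and $x=1/2-\theta$. Completing the square gives

$$Q\,2^{\theta(1-\theta)/2}H(\theta)=2^{1/8}\sum_{m\in\mathbb Z}2^{-(m+\theta-1/2)^2/2}=2^{1/8}\sqrt{\frac{2\pi}{\log2}}\ \tilde\vartheta_3(\theta),$$

where

$$\tilde\vartheta_3(\theta)=1+2\sum_{m=1}^\infty e^{-2\pi^2m^2/\log2}\cos\{2\pi m(1/2-\theta)\}.\tag{3.7}$$

Inserting this in (3.6) proves the second result.

THEOREM 3.1 [Litvak and van Zwet (2004), Theorem 5.2]. *With $\psi$ and $\tilde\vartheta_3$ as in (3.1) and (3.7), we have, as $t\downarrow0$,*

$$\mathbb P(J\le t)\sim\frac{\sqrt{\log2}\ \prod_{j=1}^\infty(1-2^{-j})^2}{2^{1/8}\,2\pi\ \tilde\vartheta_3(\operatorname{frac}\{\psi(t)\})}\ \exp\Big\{-\frac{\log2}2[\psi(t)]^2\Big\}\ t^{-(1/2+1/\log2)}.$$

The proof also explains the two halves of the product $H$. The factors $1+2^{\theta-j}$ come from the terms of $J$ after the cut, and the factors $1+2^{1-\theta-j}$ from the terms before it, counted backward. The dependence on $\theta$ enters because the cut must be made at an integer.

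**4. Related results.** Section 3 uses little about the rates $\lambda_j$. Let $b>1$ and $\mu_j=\rho_jb^j$, where $\rho_j>0$ and $\rho_1\cdots\rho_k\to\Lambda\in(0,\infty)$. In particular, $\rho_j\to1$. Replace $\lambda_j$ by $\mu_j$ and the base 2 by $b$, so that $L=\log_b(1/t)$ and $\psi=L+\log_bL$. The sums in (3.4) become

$$\sum_{j=1}^\infty\rho_{k+j}^{-1}\,b^{-j}X_j\qquad\text{and}\qquad\sum_{j=1}^k\rho_{k+1-j}\,b^{-j}X_j'.$$

By dominated convergence they tend a.s. to $\sum_j b^{-j}X_j$ and $\sum_j b^{-j}X_j'$. Also, $\mu_1\cdots\mu_k\sim\Lambda\, b^{k(k+1)/2}$. The remaining steps are unchanged and give

$$\mathbb P\bigg(\sum_{j=1}^\infty\frac{X_j}{\mu_j}\le t\bigg)\sim\frac{\Lambda\sqrt{\log b}\ \prod_{j=1}^\infty(1-b^{-j})}{b^{1/8}\,2\pi\ \tilde\vartheta_{3,b}(\operatorname{frac}\{\psi\})}\ b^{-\psi^2/2}\ t^{-(1/2+1/\log b)},$$

where $\tilde\vartheta_{3,b}$ is (3.7) with $\log b$ in place of $\log2$. For $b=1/q$, the choices $\mu_j=q^{-j}$ and $\mu_j=q^{-j}-1$ yield the two general formulas stated in Section 6 of Litvak and van Zwet (2004). The first choice corresponds to the exponential functional $q\int_0^\infty q^{N(u)}\,du$ of a standard Poisson process $N$.

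Two steps in Section 3 have counterparts elsewhere. Dennert and Grübel (2007) read a sum with geometrically growing terms backward to explain periodic fluctuations in renewal theory. For uniform rather than exponential summands, an analogue of (3.3) is the formula that expresses the values of the Fabius function at $2^{-k}$ through moments [see Arias de Reyna (2017)].
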